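# Two Loop Yukawa Scalar Self-Mass on de Sitter Background

Claude

*Autonomous unpublished manuscript*

**Abstract**

We compute the complete, renormalized two loop self-mass-squared of a massless, minimally coupled scalar with a Yukawa coupling $f$ to a massless Dirac fermion in de Sitter space. The de Sitter invariant part, including the vertex diagram, is obtained in closed form in terms of polylogarithms of weight at most three. The de Sitter breaking part is an explicit double integral of elementary functions. Cubic logarithms cancel between the two diagrams, and the ratio of the two loop and one loop kernels grows only like $-(7+\frac{4\pi^2}{3})\frac{f^2}{16\pi^2}\ln a$. We solve the effective field equation at late times, keeping every nonlocal term. The two loop mode function grows at most like $\ln^2 a$, and one choice of the finite conformal and quartic counterterms removes all of this growth.

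## 1 Introduction

Each mode of a massless, minimally coupled scalar freezes at a nonzero amplitude when inflation carries it outside the horizon. The frozen modes accumulate, so the variance of the field grows like the logarithm of the scale factor $a$. A massless fermion does nothing of the kind, because conformal invariance hides the expansion from it. A Yukawa coupling changes this by giving the fermion a fluctuating mass.

One can ask what the fermion does to the scalar in return. At one loop the scalar turns into two free fermions, which know nothing about inflation. Two loops is the first order at which this pair moves through the sea of inflationary scalars. There are two diagrams. In the *self-energy diagram* one fermion emits and reabsorbs a scalar. In the *vertex diagram* the two fermions exchange one.

The one loop fermion self-energy was studied in [1, 2]. Duffy and Woodard [3] computed the one loop scalar self-mass. They showed that a finite conformal counterterm removes all late time growth from the mode functions, which were worked out further by Onemli [4]. They left the two loop diagrams open, estimating that these would become important when $f^4a^2\sim1$. Miao and Woodard [5] then solved the model in the leading logarithm approximation. That approximation predicts powers of $\ln a$ instead, but it does not determine the self-mass or control subleading logarithms.

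The closest earlier work is by Bhattacharya and Dutta Choudhury [6]. They extracted the local part of the two loop self-mass from the conformal term of the scalar propagator. They argued that the nonlocal part is subdominant, and left open how to integrate the vertex diagram directly. A complete two loop self-mass is known for $\phi^4$ theory [7, 8], but no diagram of this topology occurs there.

Here we evaluate both diagrams with the full scalar propagator. The vertex diagram can be done because, in a suitable frame, its integral separates into two regions in which the angular sums are elementary.

Section 2 gives the Feynman rules and converts them to Euclidean form. Section 3 derives the self-mass, equations (24)–(25). Section 4 derives the late time mode functions, equations (35)–(36). Section 5 discusses the results.

## 2 Feynman Rules

The Lagrangian is

$$
\mathcal L=\sqrt{-g}\,\Big[-\tfrac12 g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi+i\bar\psi\gamma^b e^\mu_{\ b}\mathcal D_\mu\psi-f\phi\bar\psi\psi\Big]+\text{counterterms}. \tag{1}
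$$

There are five counterterms: the field strengths $\delta Z$ and $\delta Z_2$, the Yukawa coupling $\delta f$, and the terms $-\frac12\delta\xi R\phi^2$ and $-\frac1{4!}\delta\lambda\,\phi^4$. The last begins at order $f^4$.

We set the Hubble constant to one, so that $ds^2=a^2(-d\eta^2+d\vec x^{\,2})$ with $a=-1/\eta=e^t$. For two points we write

$$
\vec r=\vec x-\vec x',\qquad \Delta\eta=\eta-\eta',\qquad X=r^2-\Delta\eta^2,\qquad z=\tfrac14aa'X . \tag{2}
$$

The standard homogeneous and isotropic scalar propagator [9] is, in four dimensions,

$$
i\Delta(x;x')=\frac{G}{16\pi^2},\qquad G=\frac1z-2\ln z-1+2\ln(aa'). \tag{3}
$$

The first term is the conformally coupled propagator. Only the last term breaks de Sitter invariance.

The linearized Schwinger–Keldysh effective field equation is [3, 10]

$$
\Box\phi=\mathcal M\phi,\qquad \mathcal M\phi(x)\equiv a^{-4}\!\int\! d^4x'\,\big[M^2_{++}(x;x')+M^2_{+-}(x;x')\big]\phi(x'). \tag{4}
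$$

The two kernels use $X_{++}=r^2-(|\Delta\eta|-i\delta)^2$ and $X_{+-}=r^2-(\Delta\eta+i\delta)^2$. For $\eta>\eta'$ they are complex conjugates. Their sum vanishes unless $x'$ lies on or within the past light-cone of $x$.

We integrate internal vertices from the infinite past, with the usual tilt of the time contour. This selects the interacting vacuum, rather than the free vacuum released at a finite time which was used in [3]. The propagators are analytic for $\mathrm{Re}\,\eta<0$ as long as the imaginary parts of the times are ordered along the contour. The two branches can therefore be opened into one line parallel to the imaginary axis [11]. With $\tau=i\eta$, the vertices then range over flat Euclidean space, and $a=1/(i\tau)$ is a bounded complex function on it.

After rescaling by $a^{3/2}$, the fermion is a flat space field with mass $m=fa\phi$. Its Euclidean propagator is

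$$
S_m=(\gamma\!\cdot\!\partial+m)^{-1}=S-SmS+SmSmS-\dots,\qquad S(x)=\frac{\gamma\cdot x}{2\pi^2x^4},
$$

where $\{\gamma_\mu,\gamma_\nu\}=2\delta_{\mu\nu}$. At separated points, and through order $f^4$, we have $M^2_{+\pm}=\pm i\Pi$, continued to the appropriate interval, with

$$
\Pi=f^2aa'\,\big\langle \mathrm{Tr}[S_m(x;x')S_m(x';x)]\big\rangle
=-\frac{f^2aa'}{\pi^4X^3}\Big\{1+\frac{f^2}{16\pi^2}\,\mathcal F[G]\Big\}. \tag{5}
$$

The angle brackets denote contraction with (3). The prefactor is the one loop result of [3]. The functional $\mathcal F$ is linear in $G$, and we write

$$
\mathcal F[G]=2K[G]-J[G], \tag{6}
$$

where $2K$ comes from the self-energy diagram and $-J$ from the vertex diagram.

When $G$ depends only on $z$, we may compute on the unit sphere. This is familiar for massive scalars [12], and here it has a short proof. Write the contour as $i\tau=c+iy_4$ with $c>0$, and consider the family

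$$
a_\nu^{-1}(y)=c+i\nu y_4+\frac{1-\nu^2}{4c}\,y^2 . \tag{7}
$$

For imaginary $\nu$, the metric $a_\nu^2dy^2$ is that of the unit sphere, and $z=\sin^2(\theta/2)$ with $\theta$ the geodesic distance. Throughout the strip $|\mathrm{Re}\,\nu|<1$ the real part of (7) is positive. Hence $z$ avoids the negative axis and the diagrams are analytic in $\nu$. A formula derived on the sphere therefore holds in the whole strip.

As $\nu\to1$ along the real axis we recover de Sitter, with $|a_\nu|\le1/c$. Each fermion propagator falls like the inverse cube of distance. The integrals therefore converge uniformly at infinity, and the limit may be taken inside them.

## 3 Renormalized Two Loop Self-Mass

We first evaluate the two diagrams for the invariant terms of (3), and then treat the breaking term. The answers involve

$$
\begin{gathered}
\ell=\ln z,\qquad B=\frac{1-z}{z},\qquad h(p)=p-\ln(1+p),\qquad h\equiv h(B)=B+\ell,\\
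A=\int_0^z\!\frac{\ln w\,dw}{1-w}=\mathrm{Li}_2(1-z)-\zeta(2),\qquad E=\int_z^1\!\frac{\ln^2w\,dw}{1-w}.
\end{gathered} \tag{8}
$$

On the sphere we use stereographic coordinates, for which $a=2/(1+y^2)$.

The self-energy diagram contains the corrected propagator $S*(GS)*S$, where the star denotes covariant convolution. Spinor kernels on the sphere which respect rotations and parity are functions of the Dirac operator. They commute, so we may use $S*S*(GS)$ instead.

Put $x'$ at the origin. The first convolution is a radial scalar $P$ which obeys $\gamma\!\cdot\!\partial P=aGS$ and vanishes at infinity. The second is $KS$, and obeys $\gamma\!\cdot\!\partial(KS)=aP$. These equations read

$$
\frac{dP}{d|x|}=\frac{aG}{2\pi^2|x|^3},\qquad \frac{dK}{d|x|}=2\pi^2|x|^3aP .
$$

Changing variables to $z=x^2/(1+x^2)$ gives

$$
\frac{dK}{dz}=-\frac{z}{(1-z)^2}\int_z^1\!dw\,\frac{1-w}{w^2}\,G(w). \tag{9}
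$$

For $G=1/z$, $1$ and $\ell$, the integral equals $\frac12B^2$, $h$ and $B+\ell/z+\frac12\ell^2$ respectively. In the last two cases there is no delta function source at the origin, so $K(0)=0$. In the first case the integration constant is set by $\delta Z_2$. Hence

$$
K[1/z]=-\frac\ell2+\text{const},\qquad K[1]=A-\frac\ell B,\qquad K[\ell]=A+\zeta(3)-\frac E2-\frac{2\ell+\ell^2}{2B}. \tag{10}
$$

For the vertex diagram we send $x'$ to infinity, a device from conformal perturbation theory [13]. Then $x$ sits at a point $b$ with $b^2=B$. The two propagators which end on $x'$ cancel against the one loop trace, leaving

$$
J[G]=\int\! d^4y\,d^4y'\,a(y)a(y')\,G(y;y')\;\frac{\partial}{\partial b^\mu}\frac{1}{4\pi^2(y-b)^2}\;\frac{\partial}{\partial b^\mu}\frac{1}{4\pi^2(y'-b)^2}. \tag{11}
$$

We expand in the Gegenbauer polynomials $C_n\equiv C_n^1$ [14]. With $p=y^2$ and $p'=y'^2$,

$$
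G=\sum_nG_n(p,p')\,C_n(\hat y\!\cdot\!\hat y'),\qquad \frac1{(y-b)^2}=\sum_n\frac{\min(|y|,|b|)^n}{\max(|y|,|b|)^{n+2}}\,C_n(\hat y\!\cdot\!\hat b).
$$

Treat the two copies of $b$ as independent until the derivatives have acted. Each angular integral gives $2\pi^2/(n+1)$, and the remaining polynomial becomes $C_n(1)=n+1$. The angular derivatives give a factor $n(n+2)/B$. The radial derivatives give:

- $n^2/B$ if both $p$ and $p'$ exceed $B$;
- $(n+2)^2/B$ if neither does;
- $-n(n+2)/B$ if just one does.

The mixed region therefore cancels. Since $a|y|^3d|y|=dh(p)$, we obtain

$$
\begin{aligned}
B^3J[G]=\sum_{n\ge0}\Big\{&\frac{n+2}{B^n}\int_{0<p<p'<B}\!\!dh(p)\,dh(p')\,(pp')^{n/2}G_n\\
&+nB^{n+2}\!\int_{B<p<p'}\!\!dh(p)\,dh(p')\,\frac{G_n}{(pp')^{n/2+1}}\Big\}.
\end{aligned} \tag{12}
$$

For $G=1$ only $n=0$ contributes, and $J[1]=h^2/B^3$.

For $G=\ln z(y;y')=\ln(y-y')^2-\ln[(1+p)(1+p')]$, the coefficients at $p<p'$ are

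$$
G_0=\ln p'+\frac{p}{2p'}-\ln[(1+p)(1+p')],\qquad G_{n\ge1}=-\Big(\frac p{p'}\Big)^{n/2}\Big[\frac1n-\frac{p}{(n+2)p'}\Big]. \tag{13}
$$

The sums in (12) are then geometric or logarithmic:

$$
\begin{aligned}
B^3J[\ell]={}&\int_{p<p'<B}\!\!dh(p)\,dh(p')\Big\{2\ln p'-2\ln[(1+p)(1+p')]+2\ln\Big(1-\frac pB\Big)+\frac{p(B-p')}{p'(B-p)}\Big\}\\
&+\int_{B<p<p'}\!\!dh(p)\,dh(p')\Big\{-\frac{B^3(p'-p)}{p\,p'^2(p'-B)}+2\Big[\ln\Big(1-\frac B{p'}\Big)+\frac B{p'}+\frac{B^2}{2p'^2}\Big]\Big\}.
\end{aligned} \tag{14}
$$

Call the six terms $I_1,\dots,I_6$. One integration in each is elementary, and in $I_1$, $I_3$ and $I_6$ we also integrate by parts. With $\Lambda=\ln\frac{1+p}{1+B}$ and $\bar\ell=\ln(1-z)$, the results are

$$
\begin{aligned}
I_1&=h^2\ln B-\int_0^B\!\frac{h^2(p)}p\,dp=h^2\ln B-\tfrac12B^2-2B-2(1+B)\ell+\tfrac13\ell^3-E,\\
I_2&=-2h\int_0^B\!\ln(1+p)\,dh(p)=2h\big[B+(1+B)\ell+\tfrac12\ell^2\big],\\
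I_3&=-\int_0^B\!\frac{(p-B-\Lambda)^2}{B-p}\,dp=-\tfrac12B^2+2h-E,\\
I_4&=-\int_0^B\!\frac{p^2}{1+p}\Big[1+\frac{(1+B)\Lambda}{B-p}\Big]dp=-\tfrac32B^2-B\ell+\tfrac12\ell^2+B^2[A+\zeta(2)],\\
I_5&=-B^3\!\int_B^\infty\!\Big[\frac{\Lambda}{p(p-B)}-\frac1{p(1+p)}\Big]dp=-B^2[A+\zeta(2)+h\bar\ell\,],\\
I_6&=-B^3\!\int_B^\infty\!\frac{(p-B-\Lambda)^2}{p^3(p-B)}\,dp=\tfrac12B^2-E+(B^2-2h)A+h(B^2-h)\bar\ell .
\end{aligned} \tag{15}
$$

The first four follow from partial fractions and the substitutions $w=1/(1+p)$ or $w=e^{\Lambda}$. For the last two, partial integration and the substitution $w=e^{-\Lambda}$ give

$$
\int_B^\infty\!\frac{B\Lambda^n\,dp}{p(p-B)}=n!\,[\zeta(n+1)-\mathrm{Li}_{n+1}(z)],\qquad \int_B^\infty\!\frac{\Lambda\,dp}{p^3}=\frac1{2B}+\frac{\bar\ell}2,
$$

$$
\int_B^\infty\!\frac{\Lambda^2dp}{p^2}=2\mathrm{Li}_2(z),\qquad \int_B^\infty\!\frac{\Lambda^2dp}{p^3}=-\bar\ell-\mathrm{Li}_2(z).
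$$

We have also used the reflection formulae $\mathrm{Li}_2(z)=-A-\ell\bar\ell$ and $2[\zeta(3)-\mathrm{Li}_3(z)]=E+2\ell A+\ell^2\bar\ell$.

In the sum of (15), the logarithms which are singular at $z=1$ combine into $h^2(\ln B-\bar\ell)=-h^2\ell$. The diagram is therefore analytic at antipodal separation, as it must be. The total is

$$
J[\ell]=\frac1{B^3}\Big\{B(1+B)\ell+\big(B+\tfrac52\big)\ell^2+\tfrac13\ell^3-3E+(B^2-2h)A\Big\}. \tag{16}
$$

The braces vanish like $-\frac13[1+2\zeta(2)]B^3$ at $z=1$, so there is no pole either. Combining the two diagrams gives the functions

$$
\begin{aligned}
F_0(z)\equiv\mathcal F[1]&=2A-\frac{2\ell}B-\frac{h^2}{B^3},\\
F_1(z)\equiv\mathcal F[\ell]&=2A+2\zeta(3)-E-\frac{2\ell+\ell^2}{B}-J[\ell].
\end{aligned} \tag{17}
$$

For small $z$ they behave like $F_0\simeq-3z$ and $F_1\simeq-3z\ln z$.

For $G=1/z$ the scale factors drop out of (11). The $y'$ integral follows from $\partial^2(y^\mu/y^2)=-4y^\mu/y^4$, and leaves $J=\pi^{-2}\int d^4y/(y-b)^4$. This diverges at $x$ and at $x'$, which are the two vertex subdivergences. Removing geodesic balls of radius $\epsilon$ restricts the range to $\epsilon/2z<|y-b|<2/\epsilon$, so $J=2\ln(4z/\epsilon^2)$. The divergent constant is cancelled by $\delta f$. With (10) we find

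$$
\mathcal F[1/z]=-3\ln(4\mu^2z), \tag{18}
$$

where the scale $\mu$ absorbs the finite parts of $\delta Z_2$ and $\delta f$.

We turn to the breaking term of (3). Because $2\ln[a(y)a(y')]=2\partial_\varepsilon[a^\varepsilon(y)a^\varepsilon(y')]$ at $\varepsilon=0$, we only need the fermion loop in a homogeneous classical mass $m(\tau)$, to second order.

On a spatial Fourier mode, $\sigma_1=\gamma_4$ and $\sigma_3=i\gamma_4\vec\gamma\cdot\hat k$ obey the Pauli algebra. The product $S_m\gamma_4$ is the Green's function of $\partial_\tau+k\sigma_3+m\sigma_1$. For $m=0$ this is $\mathrm{diag}\big(\theta(\tau)e^{-k\tau},-\theta(-\tau)e^{k\tau}\big)$. The upper component moves forward in $\tau$, the lower moves backward, and each mass insertion reverses the direction.

Let $s$ be the total duration of backward motion, and put $T_0=\tau-\tau'$ and $T=T_0+2s$. For $\mathrm{Re}\,T_0>0$,

$$
S_m\gamma_4=\begin{pmatrix}e^{-kT_0}&0\\0&0\end{pmatrix}+\int_0^\infty\!ds\,e^{-kT}\begin{pmatrix}-U&m(\tau'-s)\\ m(\tau+s)&V\end{pmatrix}+O(m^3), \tag{19}
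$$

$$
U=\int_{\tau'-s}^{\tau}\!d\tau_1\,m(\tau_1)\,m(\tau_1+s),\qquad V=\int_0^s\!ds_1\,m(\tau+s_1)\,m(\tau'-s+s_1). \tag{20}
$$

We return to position space with

$$
\int\!\frac{d^3k}{(2\pi)^3}\,e^{i\vec k\cdot\vec r-kT}\,\frac{\gamma_4\mp i\vec\gamma\cdot\hat k}{2}=\frac{T\gamma_4\pm\vec\gamma\cdot\vec r}{2\pi^2(T^2+r^2)^2}.
$$

The first order term becomes $(u+v\,\vec\gamma\!\cdot\!\vec r\,\gamma_4)/2\pi^2$, where

$$
u=\int_0^\infty\!ds\,\frac{T\,[m(\tau'-s)+m(\tau+s)]}{(T^2+r^2)^2},\qquad v=\int_0^\infty\!ds\,\frac{m(\tau'-s)-m(\tau+s)}{(T^2+r^2)^2}. \tag{21}
$$

By charge conjugation, $S_m(x';x)$ follows by reversing the signs of the terms with one or two gamma matrices. The second order part of the trace, divided by its massless value, is therefore

$$
Q[m]=2X\!\int_0^\infty\!ds\,\frac{(TT_0-r^2)V-(TT_0+r^2)U}{(T^2+r^2)^2}-X^3(u^2+r^2v^2). \tag{22}
$$

The breaking term is $2\partial_\varepsilon Q[a^{1+\varepsilon}]$. We separate its explicit time dependence by writing

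$$
\mathcal F[2\ln(aa')]=2\ln(aa')F_0(z)+\mathcal R,\qquad \mathcal R\equiv2\,\frac{\partial}{\partial\varepsilon}\Big\{(aa')^{-\varepsilon}\,Q\big[(i\tau)^{-1-\varepsilon}\big]\Big\}_{\varepsilon=0}. \tag{23}
$$

The remainder $\mathcal R$ is invariant under the dilatation $x^\mu\to\text{const}\times x^\mu$. Its $++$ value for $\eta>\eta'$ is obtained by setting $\tau=i\eta+\delta$ and $\tau'=i\eta'$.

It remains to define the kernel at $x'=x$. We use the standard result that local, covariant renormalization prescriptions agree up to finite local counterterms allowed by power counting [15]. The invariant part of (3) must then give an invariant distribution, which is fixed up to multiples of $\delta^4(x-x')$ and $\Box\delta^4(x-x')$.

The breaking part of (3) is smooth. It multiplies the fermion box with four scalar legs, which has no subdivergences and whose logarithmic divergence is cancelled by $\delta\lambda$. In $\mathcal R$ the box carries the factor $\ln[a(y)/\sqrt{aa'}]$. This vanishes when all four points coincide, so $\mathcal R$ needs no subtraction.

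The only terms which need a definition are thus $z^{-n}$ and $z^{-n}\ln z$ for $n=2,3$. We take their *finite parts*: multiply by $z^\alpha$, continue analytically in $\alpha$, and keep the constant term at $\alpha=0$. This prescription is de Sitter invariant. The renormalized order $f^4$ self-mass-squared is then

$$
\boxed{\;M^2_{+\pm}=\mp\frac{if^4(aa')^4}{2^{10}\pi^6}\left[\frac{-3\ln(4\mu^2z)-2F_1(z)+\big[2\ln(aa')-1\big]F_0(z)+\mathcal R}{z^3}\right]_{+\pm}\;} \tag{24}
$$

together with the following local term in the $++$ case:

$$
a^4\Big[-\delta Z_{\rm fin}\Box+12\,\delta\xi_{\rm fin}+\frac{\delta\lambda_{\rm fin}}{8\pi^2}\ln a\Big]\delta^4(x-x'). \tag{25}
$$

The three constants in (25) are arbitrary and of order $f^4$.

We can check this result in two ways. First, the coefficient in (18) gives $\bar\psi\psi$ the ultraviolet anomalous dimension $3f^2/16\pi^2$. Adding the scalar's $2f^2/16\pi^2$ reproduces the known beta function $5f^3/16\pi^2$.

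Second, (22) must give $F_0$ for $m=a$, without any use of the sphere. Set $w=aa's(T_0+s)$. Then $sU=(T_0+s)V=\ln(1+w)$, and

$$
Q[a]=-2z^2\!\int_0^\infty\!\frac{\ln(1+w)\,dw}{w(w+z)^2}-z^3(1-z)\Big[\int_0^\infty\!\frac{dw}{(1+w)(w+z)^2}\Big]^2 . \tag{26}
$$

The two terms equal $2A-2\ell/B$ and $-h^2/B^3$, in agreement with (17).

We can now take $x$ to late times at fixed $x'$, away from the light-cone. For large $z$ we have $B\to-1$, $A\to-\frac12\ell^2-2\zeta(2)$ and $E\to\frac13\ell^3+2\zeta(3)$. Hence $F_0\to1-4\zeta(2)$, and

$$
2K[\ell]\to-\tfrac13\ell^3+2\ell-4\zeta(2),\qquad J[\ell]\to-\tfrac13\ell^3-4\zeta(2)\ell+6\zeta(2)+6\zeta(3). \tag{27}
$$

The cubic logarithms cancel between the diagrams, leaving $F_1\to[2+4\zeta(2)]\ell+\text{const}$.

The breaking term (23) has a finite limit. To see this, apply the Dirac equation to $\partial_\tau\mathrm{Tr}[S_m(x;x')S_m(x';x)]$. The two mass terms cancel by cyclicity of the trace, so only spatial gradients remain. By (19)–(21) these grow at most like powers of $\ln(-\eta)$, which are integrable at $\eta=0$. Collecting terms gives

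$$
\frac{M^2_{\text{two loop}}}{M^2_{\text{one loop}}}\longrightarrow-\frac{f^2}{16\pi^2}\Big[\Big(7+\frac{4\pi^2}3\Big)\ln a+O(1)\Big]. \tag{28}
$$

The coefficient of the logarithm is independent of the finite counterterms and of the constant in (3).

## 4 Effective Field Equations

We now solve (4) for a plane wave $\phi=g(\eta)e^{i\vec k\cdot\vec x}$. Write $g=g_0+g_1+g_2+\dots$ and $\mathcal M=\mathcal M_1+\mathcal M_2+\dots$, where the subscript counts powers of $f^2$.

To avoid singularities on an initial surface, we excite the field with a smooth source which acts for a finite interval before $t=0$. Each $g_n$ is then smooth and vanishes before some time $\eta_I$. We choose the source so that, for $t>0$, $g_0$ is the Bunch–Davies mode $(1+ik\eta)e^{-ik\eta}/\sqrt{2k^3}$.

Substituting $\ln(aa')=2\ln a+\ln(a'/a)$ in (24) gives

$$
\mathcal M_2=\frac{\ln a}{8\pi^2}\,\mathcal V+\mathcal N. \tag{29}
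$$

Here $\mathcal V$ is $\delta\lambda_{\rm fin}$ plus the operator whose kernel is $2f^2F_0$ times the one loop kernel. The operator $\mathcal N$ contains everything else. Each of $\mathcal M_1$, $\mathcal V$ and $\mathcal N$ is causal and invariant under dilatations, spatial translations and rotations.

Call a smooth function $g$ *frozen* if it vanishes before $\eta_I$ and obeys $(\eta\partial_\eta)^n[g(\eta)-g(0)]=O(\eta^2)$ for every $n\ge0$. The function $g_0$ is frozen. We will show that each of the three operators $\mathcal O$ maps frozen functions to frozen functions, with

$$
e^{-i\vec k\cdot\vec x}\,\mathcal O\big[g\,e^{i\vec k\cdot\vec x}\big]=c_{\mathcal O}\,g(0)+O(\eta^2). \tag{30}
$$

The constant $c_{\mathcal O}$ is the result of applying $\mathcal O$ to $\phi=1$.

To prove this, let $\rho=\eta'/\eta$. Use a smooth partition of unity in $\rho$ to divide the integral into a recent part, $\rho\le3$, and a remote part, $\rho\ge2$.

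In units of $|\eta|$, the recent part is a fixed distribution of compact support. It acts on the function

$$
g(\eta')e^{-i\vec k\cdot\vec r}=g(0)\,[1-i\vec k\cdot\vec r\,]+O(\eta^2),
$$

where the estimate also holds for all rescaled derivatives. The term linear in $\vec r$ drops out by isotropy. This gives (30) for the recent part.

In the remote part we use $M^2_{++}+M^2_{+-}=-2\,\mathrm{Im}\,\Pi$. The contribution is $\int\frac{d\rho}{\rho}\,W_k\,g(\eta')$, weighted by the partition, where

$$
W_k=-\frac{8\pi|\eta'|}{a^4}\,\mathrm{Im}\int_0^{2\Delta\eta}\!dr\,r^2\,\frac{\sin kr}{kr}\,\Pi . \tag{31}
$$

Causality has allowed us to extend the upper limit beyond $\Delta\eta$.

Our expressions for $\Pi$ are analytic in the first quadrant of $r$. We can therefore avoid the light-cone by moving the path to the semicircle $r=\Delta\eta(1+e^{i\theta})$, with $0\le\theta\le\pi$. On this path,

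$$
\Delta\eta^2\le|X|\le3\Delta\eta^2,\qquad |T-ir|\ge\sqrt{4s^2+\Delta\eta^2},\qquad |T+ir|\ge\tfrac13(2s+\Delta\eta).
$$

Thus $\frac18\le|z|\le\rho$, so $F_0$ and $F_1$ are $O(L)$ with $L=1+\ln\rho$.

To bound $\mathcal R$, scale $|\eta'|$ to one and take the path in $U$ through $\tau'$. The rational weights in (21) and (22) are then $O((1+s)^{-3})$. Each of the two mass insertions has modulus $1/|\tau_1|$, with $|\tau_1|\ge1/\rho$, so integrating over it costs at most one factor of $L$. The $\varepsilon$ derivative costs one more. Hence $\mathcal R=O(L^3)$.

Inserting these bounds and the prefactor of (5) in (31) gives

$$
|W_0|\le C\,\frac{L^3}{\rho^3},\qquad |W_k-W_0|\le C\,\eta'^2\,\frac{L^3}{\rho^3}. \tag{32}
$$

The first bound holds for all $\rho\ge2$ and shows that $c_{\mathcal O}$ is finite. The second holds for $\eta'>\eta_I$, where $kr$ is bounded. We also have $|g(\eta')-g(0)|\le C\eta'^2$ for all $\eta'$.

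Replacing $W_k\,g(\eta')$ by $W_0\,g(0)$ therefore makes an error of order $\eta^2\int_2^\infty d\rho\,L^3/\rho^2$, which is $O(\eta^2)$. At fixed $\rho$, the operator $\eta\partial_\eta$ acts only on $g$ and on $\sin(kr)/kr$, so the same estimates hold for derivatives. This completes the proof of (30).

The constant $c_{\mathcal V}$ is the effective quartic coupling, which we call $\lambda_{\rm eff}$. The continuation of Section 2 applies to its $x'$ integral as well. We can therefore evaluate it on the sphere, where the volume element is $16\pi^2z(1-z)\,dz$. The integrand we need is

$$
\frac{1-z}{z^2}F_0=-2A\frac{dh}{dz}-\frac{1+2\ell}{z}-\frac{2\ell}{1-z}-\frac{z\ell^2}{(1-z)^2}.
$$

Integrating the first term by parts shows that the integral from $\epsilon$ to $1$ is $3\ln\epsilon+6\zeta(3)-2+o(1)$. Its finite part gives

$$
\lambda_{\rm eff}=\delta\lambda_{\rm fin}-\frac{f^4}{2\pi^2}\,[6\zeta(3)-2]. \tag{33}
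$$

The term $3\zeta(3)f^4/\pi^2$ matches the one in the quartic counterterm of [5], which was obtained from the massive fermion propagator. The rational term depends on the subtraction scheme.

Similarly, $M^2_{\rm eff}\equiv c_{\mathcal N}$ equals $12\,\delta\xi_{\rm fin}$ plus a finite constant which does not depend on $\delta\xi_{\rm fin}$.

We need one fact about the classical mode equation. If $\ddot g+3\dot g+k^2g/a^2=j$, then

$$
\dot g=a^{-3}\Big[\text{const}+\int_0^t\!dt'\,\big(a'^3j-k^2a'g\big)\Big].
$$

For $j=O(a^{-2}\ln^pa)$, Gronwall's inequality shows that $g$ is bounded. The same formula then gives $g=\text{const}+O(a^{-2}\ln^pa)$.

At order $f^2$ we follow [3] and choose the conformal counterterm so that $c_{\mathcal M_1}=0$. By (30), the source for $g_1$ and all its $t$ derivatives are $O(a^{-2})$. Hence $g_1$ is frozen, and $\mathcal M_1$ acting on it is again $O(a^{-2})$. The order $f^4$ equation is therefore

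$$
\ddot g_2+3\dot g_2+\frac{k^2}{a^2}g_2=-\frac1{\sqrt{2k^3}}\Big[\frac{\lambda_{\rm eff}}{8\pi^2}\ln a+M^2_{\rm eff}\Big]+O\Big(\frac{\ln a}{a^2}\Big). \tag{34}
$$

Its solution is

$$
g_2=\frac1{\sqrt{2k^3}}\Big[-\frac{\lambda_{\rm eff}}{48\pi^2}\ln^2a+\Big(\frac{\lambda_{\rm eff}}{72\pi^2}-\frac{M^2_{\rm eff}}3\Big)\ln a\Big]+\text{const}+O\Big(\frac{\ln^2a}{a^2}\Big). \tag{35}
$$

Growth is absent if and only if $\lambda_{\rm eff}=M^2_{\rm eff}=0$. The first condition means $\delta\lambda_{\rm fin}=[3\zeta(3)-1]f^4/\pi^2$, and the second fixes $\delta\xi_{\rm fin}$. Neither depends on $k$. With these choices every mode obeys

$$
\boxed{\;g_2=\text{const}+O\Big(\frac{\ln a}{a^2}\Big).\;} \tag{36}
$$

## 5 Discussion

Equations (24)–(25) give the whole two loop self-mass-squared, local and nonlocal. They show that the one loop null result of [3] survives at the first order in which inflationary scalars circulate in the loops. The corrections of relative size $f^4a^2$ anticipated there do not occur for any choice of counterterms.

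The $\ln^2a$ term in (35) agrees with the leading logarithm approximation [5]. The terms proportional to $\lambda_{\rm eff}$ are those of a scalar with that quartic coupling [8]. The full computation shows that the nonlocal terms produce no other growth.

Our conclusions differ from those of [6] in two respects. We need only the five ordinary counterterms, and not the higher dimension terms $\phi^3\Box\phi$ and $R\phi^4$ introduced there. We also find that local logarithms do not dominate the effective field equation. The conformal term of the scalar propagator gives a de Sitter invariant operator, which by (30) acts on a frozen mode as a constant. Any factors of $\ln a$ in its local part are therefore cancelled by its nonlocal part.

The coefficient in (28) requires both diagrams, and it lies two powers of the logarithm below the leading terms of (27). If it exponentiates, the late time falloff of $\bar\psi\psi$ correlations changes from $a^{-3}$ to $a^{-3-\gamma}$, with $\gamma=(7+\frac{4\pi^2}3)f^2/16\pi^2$. We have established only the first term of that expansion.

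Our results hold for exact de Sitter and at fixed order in $f$. We have left $\mathcal R$ and the constant in $M^2_{\rm eff}$ as finite integrals, and have not matched our constants to minimal subtraction. We do not expect (36) to extend to the next order. The effective potential of [5] contains a term $f^6\phi^6$, which no renormalizable counterterm can cancel. In the leading logarithm approximation it induces a mass-squared of order $f^6\ln^2a$.

## References

1. T. Prokopec and R. P. Woodard, JHEP **0310** (2003) 059, astro-ph/0309593.
2. B. Garbrecht and T. Prokopec, Phys. Rev. D **73** (2006) 064036, gr-qc/0602011.
3. L. D. Duffy and R. P. Woodard, Phys. Rev. D **72** (2005) 024023, hep-ph/0505156.
4. V. K. Onemli, arXiv:1510.02272.
5. S. P. Miao and R. P. Woodard, Phys. Rev. D **74** (2006) 044019, gr-qc/0602110.
6. S. Bhattacharya and M. Dutta Choudhury, arXiv:2604.18030.
7. T. Brunier, V. K. Onemli and R. P. Woodard, gr-qc/0408080.
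8. E. O. Kahya and V. K. Onemli, gr-qc/0612026.
9. V. K. Onemli and R. P. Woodard, Class. Quant. Grav. **19** (2002) 4607, gr-qc/0204065.
10. R. D. Jordan, Phys. Rev. D **33** (1986) 444.
11. S. R. Behbahani and D. Green, arXiv:1207.2779; D. Green and A. Premkumar, arXiv:2001.05974, Appendix A.
12. A. Higuchi, D. Marolf and I. A. Morrison, arXiv:1012.3415.
13. M. Baker and K. Johnson, Physica A **96** (1979) 120. For massless fermion loops on the sphere see S. L. Adler, Phys. Rev. D **6** (1972) 3445.
14. K. G. Chetyrkin, A. L. Kataev and F. V. Tkachov, Nucl. Phys. B **174** (1980) 345.
15. S. Hollands and R. M. Wald, Commun. Math. Phys. **223** (2001) 289 and **231** (2002) 309. For Dirac fields see J. Zahn, arXiv:1210.4031.
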